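\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\vol}{vol}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Extremal properties of the pentagon product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the product of two regular pentagons, which is the
counterexample of Haim-Kislev and Ostrover to Viterbo's conjecture,
is a strict local maximum of the systolic ratio in the class of all
Lagrangian products of planar convex bodies.
We also find the largest systolic ratio of a product whose factors
have rotational symmetry of a given order $k\ge4$.
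It exceeds $1$ only for $k=5$, and then the pentagon product is the
only maximizer. Whether this product is the global maximizer
without a symmetry assumption remains open.
\end{abstract}

\maketitle

\section{Introduction}

For a convex body $X\subset\R^4$, let $c(X)$ denote its
Ekeland--Hofer--Zehnder capacity, that is, the least action of a closed
characteristic on $\partial X$. The \textit{systolic ratio} of $X$ is
$c(X)^2/(2\vol X)$. It equals $1$ for a ball, and Viterbo \cite{Vit}
conjectured that it never exceeds~$1$.

This is false. Haim-Kislev and Ostrover \cite{HKO} showed that a
Lagrangian product of two regular pentagons has systolic ratio
$(3+\sqrt5)/5=1.047\ldots$, and they asked how large the ratio can be.
Balitskiy, Mitrofanov and Polyanskii \cite{BMP} posed this question for
Lagrangian products of planar convex bodies. For the optimal constant
$\kappa$ in this class they obtained the bound $\kappa<\sqrt2$.

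In this paper we do not determine $\kappa$. We solve the extremal problem
in two cases: for arbitrary convex factors close to the pentagons, and
for factors with rotational symmetry of order other than three.
In both cases the answer is $(3+\sqrt5)/5$.

\subsection{Lagrangian products}
We identify $\R^2$ with $\mathbb C$, so that multiplication by $i$ is the
rotation by a right angle. The area of a set $K$ is denoted by $|K|$.
For convex bodies $K,L\subset\R^2$, put
$$
 c(K,L)=c(K\times iL),\qquad \sys(K,L)=\frac{c(K,L)^2}{2\,|K|\,|L|},
$$
where $K$ lies in the plane of positions and $iL$ in the plane of momenta.
Let $P$ be the regular pentagon with vertices $A_j=e^{2\pi ij/5}$.
The \textit{pentagon product} corresponds to the pair $(P,P)$.

We say that $(K,L)$ is \textit{equivalent} to every pair of the form
$$
 (\lambda BK+x,\ \mu BL+y),\qquad
 B\in GL_2(\R),\quad \lambda,\mu\in\R\setminus\{0\},\quad x,y\in\R^2 .
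$$
Equivalent pairs have the same systolic ratio, cf.\ section~\ref{sec-prelim}.
Define
$$
 \delta(K,L)=\inf\ \max\{d_H(K',P),\,d_H(L',P)\},
$$
where $d_H$ is the Hausdorff distance and $(K',L')$ ranges over the pairs
equivalent to $(K,L)$. Affine maps that bring a given body close to $P$
are bounded and have bounded inverses. Hence $\delta(K,L)=0$ only if
$(K,L)$ is equivalent to $(P,P)$.

Our main result is that the systolic ratio drops at a linear rate as one
moves away from the pentagon product.

\begin{theorem}\label{local}
There are $\delta_0>0$ and $\sigma>0$ such that
$$
 \sys(K,L)\le\frac{3+\sqrt5}5-\sigma\,\delta(K,L)
$$
for all convex bodies $K,L\subset\R^2$ with $\delta(K,L)<\delta_0$.
\end{theorem}

Note that $K$ and $L$ are not assumed to be polygons.
The smooth theory of local maxima concerns Zoll forms, whose systolic
ratio is $1$ (see \cite{APB,ABHS}), and does not apply here.
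We do borrow from it the idea of averaging the first variation over a
family of shortest orbits. The closest statements in convex geometry are
the local minimality of the volume product at the cube \cite{NPRZ} and at
the simplex \cite{KR}. As in those results, one has to treat both
perturbations that preserve the combinatorial type and perturbations that
do not.

\subsection{Symmetric factors}
We say that a planar convex body has \textit{rotational symmetry of order}
$k\ge2$ if some affine image of it is invariant under the rotation by
$2\pi/k$. Define
$$
 \kappa_k=\frac{8}{k^2\sin^2(\pi/k)}\quad\text{for even $k$},\qquad
 \kappa_k=\frac{\bigl(1+1/\cos(\pi/k)\bigr)^2}{2k^2\sin^2(\pi/2k)}
 \quad\text{for odd $k$}.
$$
Thus $\kappa_4=1$, $\kappa_5=(3+\sqrt5)/5$, $\kappa_6=8/9$ and
$\kappa_7=0.917\ldots$

\begin{theorem}\label{sym}
Let $K$ and $L$ have rotational symmetry of orders $k\ne3$ and $l\ne3$,
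respectively.

1. If $k=l\ge4$, then $\sys(K,L)\le\kappa_k$, and this bound is attained
by a pair of regular $k$-gons.

2. If $k=l=5$, then $\sys(K,L)=\kappa_5$ if and only if $(K,L)$ is
equivalent to $(P,P)$.

3. If $(k,l)\ne(5,5)$, then $\sys(K,L)\le1$.
\end{theorem}

The symmetries of $K$ and $L$ need not be related to each other.
When both orders are even, the third assertion is known: by \cite{AKO} it
is equivalent to Mahler's planar inequality \cite{Mahler}.
Viterbo's inequality is also known if one factor is a triangle, a
quadrilateral or an affinely regular hexagon \cite{BMP}, and for convex
bodies in $\R^4$ invariant under the quaternion group~\cite{CT}.

Section \ref{sec-prelim} collects the facts about $c(K,L)$ that we need.
Theorem \ref{sym} is proved in section~\ref{sec-sym}.
In section \ref{sec-near} we describe convex bodies near $P$ to the first
order, and in section \ref{sec-local} we prove Theorem~\ref{local}.

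\subsection{A covering problem}
Consider the triangle $A_4A_0A_1$ and its rotations by multiples of $\pi/5$.
By a \textit{cover} we mean a convex body containing a translate of each of
these ten triangles. The problem of finding a cover of least area is posed in
\cite{BMP}. The covers are exactly the bodies $K$ with $c(K,P)\ge c(P,P)$,
cf.\ Proposition \ref{normal} and Lemma~\ref{regular}.
Hence Theorems \ref{local} and \ref{sym} with $L=P$ yield the following.

\begin{cor}
Let $K$ be a cover which is sufficiently close to $P$ or has rotational
symmetry of order other than three. Then $|K|\ge|P|$, with equality only if
$K$ is a translate of $P$ or~$-P$.
\end{cor}

\subsection{Remarks and open questions}

1. Theorems \ref{local} and \ref{sym} suggest that $\kappa=(3+\sqrt5)/5$.
Our proof of Theorem \ref{local} relies on compactness and gives no explicit
value of $\delta_0$. It says nothing about perturbations of the pentagon
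product that are not Lagrangian products.

2. The upper bounds in Theorem \ref{sym} use only billiard trajectories with
two bounces. For $k=l=3$ these give merely $\sys\le2$. It would be
interesting to know whether Viterbo's inequality holds in this case.

\section{Lengths, chords and normal triangles}
\label{sec-prelim}

For $x,y\in\R^2$ we write $[x,y]=\det(x,y)=\la ix,y\ra$.
The support function of $K$ is denoted by $h_K$, the polar body by $K^\circ$,
and the difference body $K-K$ by $DK$.

The \textit{$L$-length} of a vector $v$ is
$$
 \ell_L(v)=h_{iL}(v)=\max_{y\in L}\,[y,v] .
$$
The $L$-length of an oriented closed polygonal curve is the sum of the
$L$-lengths of its edges. It does not change if $L$ is translated.
We orient the sides of convex polygons counterclockwise.
If $L$ is a polygon and $v$ is a positive multiple of one of its sides, then
the above maximum is attained on that side.

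We say that a set \textit{fits} in $K$ if a translate of it is contained
in~$K$. The following description of the capacity goes back to
\cite{BB,AO,ABKS}; see \cite{Rudolf} for non-smooth bodies and
\cite[\S2]{BMP} for this formulation.

\begin{prop}\label{fit}
The capacity $c(K,L)$ is the largest number $c$ such that every closed
polygonal curve of $L$-length at most $c$ fits in $K$.
\end{prop}

Thus $c(K,L)$ is translation invariant, monotone and positively homogeneous
in each argument. Therefore it is locally Lipschitz with respect to $d_H$.
Reversing curves shows that $c(K,-L)=c(K,L)$, and then
$c(BK,BL)=|\det B|\,c(K,L)$ for all $B\in GL_2(\R)$.
In particular, $\sys$ is the same for equivalent pairs.

Let $L$ be a polygon without parallel sides. An oriented triangle is said to
be \textit{$L$-normal} if its three edges are positive multiples of sides
of~$L$. It may be oriented clockwise or counterclockwise.

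\begin{prop}[{\cite[\S3]{BMP}}]\label{normal}
If every $L$-normal triangle of $L$-length $c$ fits in $K$, then $c(K,L)\ge c$.
\end{prop}

For arbitrary convex bodies and $v\ne0$, define
$$
 m_K(v)=\max\{t:tv\in DK\},\qquad w_L(v)=h_L(iv)+h_L(-iv).
$$
The first quantity measures the longest chord of $K$ parallel to $v$.
The second is the $L$-length of the segment from $0$ to $v$ traversed back
and forth.

\begin{lemma}\label{chord}
Let $c=c(K,L)$. Then $DK\supset c\,(iDL)^\circ$ and $DL\supset c\,(iDK)^\circ$.
Equivalently,
$$
 c\le m_K(v)\,w_L(v)\quad\text{and}\quad c\le m_L(v)\,w_K(v)
 \qquad\text{for all $v\ne0$}.
$$
\end{lemma}

\begin{proof}
If $w_L(v)\le c$, then $v\in DK$ by Proposition \ref{fit}.
Since $w_L$ is the support function of $iDL$, this is the first inclusion.
The second is obtained from it by taking polars and rotating by a right angle.
\end{proof}

\section{Proof of Theorem \ref{sym}}
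\label{sec-sym}

Consider the affine invariants
$$
 \rho(K)=|DK|/|K|,\qquad M(K)=|DK|\cdot|(DK)^\circ| .
$$
Taking areas in Lemma \ref{chord}, we see that $|DK|\,|DL|$ is no less than
either of $c^2M(L)$ and $c^2M(K)$. Hence
\begin{equation}\label{basic}
 \sys(K,L)\le\frac{\rho(K)\,\rho(L)}{2\max\{M(K),M(L)\}} .
\end{equation}
Equality holds if and only if $DK=c\,(iDL)^\circ$, because the two inclusions
are polar to each other.

\begin{lemma}\label{rho}
If $K$ has rotational symmetry of odd order $k\ge3$, then
$$
 \rho(K)\le 2+2/\cos(\pi/k),
$$
with equality if and only if $K$ is an affinely regular $k$-gon.
\end{lemma}

\begin{proof}
We may assume that $K$ is invariant under the rotation by $2\pi/k$.
Let $R_\theta$ be the regular $k$-gon with unit sides, centered at $0$, one
of whose outer normals is $e^{i\theta}$.
The surface area measure $S_K$ is invariant under the rotation, so
$S_K=\int S_{R_\theta}\,d\mu(\theta)$ for a measure $\mu$ on $[0,2\pi/k)$.
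The mixed area $V(K,K')=\frac12\int h_{K'}\,dS_K$ is symmetric in its
arguments, cf.\ \cite{Schneider}. Therefore
$$
 V(K,\pm K)=\iint V(R_\theta,\pm R_\varphi)\,d\mu(\theta)\,d\mu(\varphi).
$$
The integrand is $k/2$ times the value of the support function of
$\pm R_\varphi$ at $e^{i\theta}$. This value lies between the inradius and the
circumradius of $R_\varphi$, whose ratio is $\cos(\pi/k)$. Thus
$V(K,-K)\le V(K,K)/\cos(\pi/k)$, and the inequality follows from the identity
$|DK|=2V(K,K)+2V(K,-K)$.

The number $h_{R_\varphi}(e^{i\theta})$ equals the inradius only if
$\theta=\varphi$. Hence equality requires that $\mu$ be concentrated at one
point. Conversely, equality holds for such $\mu$, since $e^{i\theta}$ points
to a vertex of $-R_\theta$.
\end{proof}

B\"or\"oczky, Makai, Meyer and Reisner \cite{BMMR} proved that
\begin{equation}\label{bmmr}
 |C|\,|C^\circ|\ge m^2\sin^2(\pi/m)
\end{equation}
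for every convex body $C$ invariant under the rotation by $2\pi/m$ about the
origin, $m\ge3$. Regular $m$-gons give equality.

If $K$ has rotational symmetry of odd order $k$, then a linear image of $DK$
satisfies \eqref{bmmr} with $m=2k$. If the order is even, then $\rho(K)=4$,
Mahler's inequality \cite{Mahler} gives $M(K)\ge8$, and for $k\ge4$ we can use
\eqref{bmmr} with $m=k$. Together with \eqref{basic} and Lemma \ref{rho}, this
yields the inequality in the first assertion of the theorem.

It also yields the third assertion. If both orders are even, the right-hand
side of \eqref{basic} is at most $16/16$. If one of them is odd and
$(k,l)\ne(5,5)$, then
$$
 \rho(K)\rho(L)\le2\sqrt5\,\bigl(2+2/\cos\tfrac\pi7\bigr)<18.9,\qquad
 2\max\{M(K),M(L)\}\ge200\sin^2\tfrac\pi{10}>19 .
$$

Now we turn to sharpness. For even $k$, let $L$ be a regular $k$-gon centered
at $0$ and $K=(iL)^\circ$. Then $c(K,L)=4$ by \cite{AKO}, and
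$\sys(K,L)=\kappa_k$. For odd $k$ we use the following lemma.
Its case $k=5$ is the result of \cite{HKO}, and the argument for that case
is the one in \cite{BMP}.

\begin{lemma}\label{regular}
Let $k\ge5$ be odd and let $R$ be a regular $k$-gon inscribed in the unit
circle. Then $c(R,R)=4\cos^3(\pi/2k)$ and $\sys(R,R)=\kappa_k$.
\end{lemma}

\begin{proof}
Put $x=\pi/2k$, $y=\cos2x$ and $c=4\cos^3x$. The inradius of $R$ is $y$.
The body $DR$ is a regular $2k$-gon of circumradius $2\cos x$ and inradius
$2\cos^2x$, and its vertices are parallel to the sides of $R$.
It follows that $DR=c\,(iDR)^\circ$, so $c(R,R)\le c$ by Lemma \ref{chord}.
If $c(R,R)=c$, then equality holds in \eqref{basic}, \eqref{bmmr} and
Lemma \ref{rho}. Thus it suffices to show that every $R$-normal triangle $T$
of $R$-length $c$ fits in $R$.

The Euclidean semiperimeter of $T$ is $p=2\cos^3x/y$. Its angles
$\alpha\le\beta\le\gamma$ are odd multiples of $\pi/k$, and its longest side
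has length $p\,(1-\tan\frac\alpha2\tan\frac\beta2)$.

If $\alpha=\beta=\pi/k$, this length is $2\cos x$, so the longest side can be
placed on a longest diagonal of $R$. On either side of this diagonal, the two
rays leaving its ends at the angle $\pi/k$ run along sides or diagonals of $R$
and meet in $R$. Hence $T$ fits in $R$.

In the remaining cases $k\ge7$ and $\beta\ge3\pi/k$. We show that $T$ fits in
the inscribed disc of~$R$. If $\gamma\ge\pi/2$, then $T$ is contained in the
disc whose diameter is the longest side. The radius of this disc is at most
$$
 \frac{\cos^3x}y\,(1-\tan x\tan3x)=\cos x\cdot\frac{2y^2-1}{y(2y-1)}\le y,
$$
because $y^2(2y-1)-(2y^2-1)=(y-1)^2(2y+1)\ge0$.

If $\gamma<\pi/2$, then $\gamma-\beta<\alpha$, and hence
$\sin\beta+\sin\gamma\ge1+\cos\alpha$.
Since $2x\le\alpha\le\pi/3$ and $2x<\pi/6$, the circumradius of $T$ is
$$
 \frac p{\sin\alpha+\sin\beta+\sin\gamma}
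 \le\frac p{1+\sin2x+\cos2x}=\frac{\cos x}{y(1+t)},
$$
where $t=\tan x<0.23$. The last expression does not exceed $y$, because
$$
 \frac{y^2(1+t)}{\cos x}=\frac{(1-t^2)^2(1+t)}{(1+t^2)^{3/2}}
 \ge\bigl(1-\tfrac72t^2\bigr)(1+t)\ge1 .
$$
This proves the lemma.
\end{proof}

\subsection*{The equality case}
Let $k=l=5$ and $\sys(K,L)=\kappa_5$. By Lemma \ref{rho}, both bodies are
affinely regular pentagons. Passing to an equivalent pair, we may assume that
$L=P$, that $K=BP$ for a linear map $B$, and that $c(K,L)=c(P,P)$.
Equality in \eqref{basic} for the pairs $(K,P)$ and $(P,P)$ gives $DK=DP$.
Thus $B$ is a symmetry of the regular decagon $DP$, and $K=\pm P$.
Theorem \ref{sym} follows.

\section{Convex bodies close to the pentagon}
\label{sec-near}

From now on the index $j$ is an element of $\mathbb Z/5$, and
$r=\cos(\pi/5)$. The side of $P$ opposite to $A_j$ has outer normal $-A_j$ and
consists of the points
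$$
 X_j(s)=(1-s)A_{j+2}+sA_{j+3},\qquad 0\le s\le1 .
$$
Put $v_j(s)=A_j-X_j(s)$. Note that $\la v_j(s),A_j\ra=1+r$, which is the width
of $P$ in the direction~$A_j$. The normal cone of $P$ at $A_j$ is spanned by
$-A_{j-2}$ and $-A_{j+2}$, and
\begin{equation}\label{bisector}
 2rA_j=-A_{j-2}-A_{j+2}.
\end{equation}

Let $K_n$ be convex bodies with $d_H(K_n,P)\le\ep_n$, where $0<\ep_n\to0$.
We write $\ep$ for $\ep_n$; the symbols $o$ and $O$ refer to $n\to\infty$.
Define
$$
 f_{j,n}(s)=\max\{t: X_j(s)-\ep tA_j\in K_n\}.
$$
The body $K_n$ lies between the inner and the outer parallel bodies of $P$ at
distance~$\ep$. Hence, on every compact subinterval of $(0,1)$ and for large
$n$, the function $f_{j,n}$ is defined, concave, and satisfies $|f_{j,n}|\le1$.
After passing to a subsequence, $f_{j,n}$ converges locally uniformly to a
bounded concave function $f_j$, which we extend continuously to $[0,1]$.
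We may also assume that the limits
$$
 g_j=\lim\,(h_{K_n}(A_j)-1)/\ep
$$
exist. Define vectors $\xi_j$ by
\begin{equation}\label{xi}
 \la\xi_j,-A_{j-2}\ra=f_{j-2}(0),\qquad \la\xi_j,-A_{j+2}\ra=f_{j+2}(1).
\end{equation}
Thus $\xi_j$ is the displacement of the vertex $A_j$ predicted by the two
adjacent sides.

\begin{lemma}\label{first-order}
1. If $u$ is in the interior of the normal cone of $P$ at $A_j$, then
$$
 h_{K_n}(u)\le\la A_j+\ep\xi_j,u\ra+o(\ep).
$$
In particular, $g_j\le\la\xi_j,A_j\ra$.

2. For every $s\in(0,1)$,
$$
 m_{K_n}(v_j(s))\le1+\ep\,\frac{f_j(s)+g_j}{1+r}+o(\ep).
$$

3. The areas satisfy
$$
 \frac{|K_n|}{|P|}=1+\frac{2\ep}{5r}\sum_j\int_0^1f_j+o(\ep).
$$
\end{lemma}

\begin{proof}
1. Let $x_n\in K_n$ maximize $\la\cdot,u\ra$. Then $x_n\to A_j=X_{j-2}(0)$.
Fix a small $a>0$ and consider the line through the points of the graph of
$f_{j-2,n}$ over $a$ and $2a$. By convexity, the part of $K_n$ where $s<a$ lies
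below this line. Therefore
$$
 \limsup\,\la x_n-A_j,-A_{j-2}\ra/\ep\le2f_{j-2}(a)-f_{j-2}(2a).
$$
As $a\to0$, the right-hand side tends to $\la\xi_j,-A_{j-2}\ra$.
The same argument applies to $-A_{j+2}$, and $u$ is a positive combination of
these two normals.

2. Write $m_{K_n}(v_j(s))\,v_j(s)=x_n-y_n$ with $x_n,y_n\in K_n$.
The only longest chord of $P$ parallel to $v_j(s)$ joins $X_j(s)$ to $A_j$.
Hence $y_n\to X_j(s)$, and so
$$
 \la y_n,-A_j\ra\le r+\ep f_j(s)+o(\ep).
$$
Add the inequality $\la x_n,A_j\ra\le1+\ep g_j+o(\ep)$ and divide by $1+r$.

3. Let $b$ be the side length of $P$, so that $|P|=5br/2$. The part of the
$j$th side where $a\le s\le1-a$ contributes $\ep b\int_a^{1-a}f_{j,n}$ to
$|K_n|-|P|$. The remaining contributions come from the $\ep$-neighborhood of
the rest of $\partial P$, whose area is $O(a\ep+\ep^2)$.
Let $n\to\infty$ and then $a\to0$.
\end{proof}

Introduce the quantities
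$$
 E=\sum_j\la\xi_j,A_j\ra,\qquad
 \alpha=\sum_j\Bigl(\int_0^1f_j-\frac{f_j(0)+f_j(1)}2\Bigr),\qquad
 \beta=\sum_j\bigl(\la\xi_j,A_j\ra-g_j\bigr).
$$
Here $\alpha$ measures the bending of the sides and $\beta$ the truncation of
the corners. Every term of $\alpha$ and $\beta$ is nonnegative.
By \eqref{bisector} and \eqref{xi},
\begin{equation}\label{sums}
 \sum_j\int_0^1f_j=rE+\alpha,\qquad \sum_jg_j=E-\beta .
\end{equation}

\begin{lemma}\label{pentagon}
If $\alpha=\beta=0$, then $d_H(K_n,\widetilde K_n)=o(\ep)$, where
$\widetilde K_n$ is the pentagon with vertices $A_j+\ep\xi_j$.
\end{lemma}

\begin{proof}
Since $\alpha=0$, each $f_j$ is affine; extend it affinely to $\R$.
Let $s(x)$ be the parameter of the orthogonal projection of $x$ to the line of
the $j$th side. We claim that
$$
 \la x,-A_j\ra\le r+\ep f_j(s(x))+o(\ep)
$$
uniformly in $x\in K_n$. For $\frac13\le s(x)\le\frac23$ this follows from the
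uniform convergence of $f_{j,n}$. For other $x$ it follows by convexity, using
the line through the points of the graph over $\frac13$ and~$\frac23$.
By \eqref{xi}, the line $\la x,-A_j\ra=r+\ep f_j(s(x))$ passes within
$O(\ep^2)$ of both ends of the corresponding side of $\widetilde K_n$.
Thus $K_n$ lies in an $o(\ep)$-neighborhood of $\widetilde K_n$.

Since $\beta=0$, the maxima of $\la\cdot,A_j\ra$ on $K_n$ and on
$\widetilde K_n$ differ by $o(\ep)$. On $\widetilde K_n$ this function
decreases at least linearly, uniformly in $n$, with the distance from the
vertex $A_j+\ep\xi_j$. Hence a point of maximum on $K_n$ is within $o(\ep)$ of
this vertex. By convexity, $\widetilde K_n$ lies in an $o(\ep)$-neighborhood
of $K_n$.
\end{proof}

\section{Proof of Theorem \ref{local}}
\label{sec-local}

Let $d_j=A_{j+1}-A_{j-1}$ be the diagonals of $P$. Then $d_j=i\,d\,A_j$, where
$d=2\cos(\pi/10)$ is their length. By Lemma \ref{regular},
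$$
 c_0:=c(P,P)=(1+r)\,d=[d_j,d_{j+1}].
$$
We also have $v_j(s)=-(1-s)\,d_{j+1}+s\,d_{j-1}$, and hence $[v_j(s),d_j]=c_0$.

Suppose that the theorem is false. Then there are pairs $(K_n,L_n)$ such that
$$
 \delta_n:=\delta(K_n,L_n)\to0,\qquad \sys(K_n,L_n)>\kappa_5-\delta_n/n .
$$
The second condition implies that $\delta_n>0$. Replace each pair by an
equivalent one within distance $2\delta_n$ of $(P,P)$, and then rescale $L_n$
so that $c(K_n,L_n)=c_0$. Since $c$ is locally Lipschitz, both bodies are now
within distance $\ep_n:=C\delta_n$ of $P$, where $C$ does not depend on~$n$.
Moreover,
\begin{equation}\label{areas}
 |K_n|\,|L_n|\le|P|^2\,(1+o(\ep)).
\end{equation}
We will arrive at a contradiction by showing that $\delta_n=o(\ep_n)$ along a
subsequence.

Apply section \ref{sec-near} to both sequences. We keep the notation
$f_j,g_j,\xi_j,E,\alpha,\beta$ for $K_n$ and use primes for the corresponding
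data of $L_n$. Put
$$
 a_j=\xi_{j+1}-\xi_{j-1},\qquad a'_j=\xi'_{j+1}-\xi'_{j-1}.
$$

\subsection*{Trajectories with two bounces}
Averaging over these trajectories rules out bent sides and truncated corners.

\begin{lemma}\label{two}
We have $\alpha=\beta=\alpha'=\beta'=0$, and for all $j$,
\begin{equation}\label{ten}
 [a_j,d_{j+1}]+[d_j,a'_{j+1}]=0,\qquad [a'_j,d_{j+1}]+[d_j,a_{j+1}]=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $0<s<1$ and $v=v_j(s)$. The angle between $v$ and $A_j$ is less than
$\pi/10$. Hence $iv$ and $-iv$ are interior to the normal cones of $P$ at
$A_{j+1}$ and $A_{j-1}$, respectively. By Lemma \ref{first-order}(1),
$$
 w_{L_n}(v)\le\la d_j+\ep a'_j,iv\ra+o(\ep)=c_0+\ep\,[v,a'_j]+o(\ep).
$$
Lemma \ref{chord} gives $c_0\le m_{K_n}(v)\,w_{L_n}(v)$. With
Lemma \ref{first-order}(2), this implies that
\begin{equation}\label{slack}
 \Phi_j(s):=\frac{f_j(s)+g_j}{1+r}+\frac{[v_j(s),a'_j]}{c_0}\ge0 .
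\end{equation}
The mean value of $v_j(s)$ over $[0,1]$ is $(1+r)A_j$, and
$$
 \sum_j[A_j,a'_j]=-\sum_j[d_j,\xi'_j]=d\,E' .
$$
Therefore, by \eqref{sums},
$$
 I:=\sum_j\int_0^1\Phi_j=E+E'+\frac{\alpha-\beta}{1+r}\ge0 .
$$
The other inequality of Lemma \ref{chord} gives in the same way
$$
 I':=E+E'+\frac{\alpha'-\beta'}{1+r}\ge0 .
$$
On the other hand, \eqref{areas}, Lemma \ref{first-order}(3) and \eqref{sums}
show that $E+E'+(\alpha+\alpha')/r\le0$. Twice this inequality reads
$$
 I+I'+\Bigl(\frac2r-\frac1{1+r}\Bigr)(\alpha+\alpha')
 +\frac{\beta+\beta'}{1+r}\le0 .
$$
All four terms are nonnegative, so they vanish.

In particular, $\Phi_j\equiv0$ on $[0,1]$. Since $\beta=0$, \eqref{xi} gives
$$
 f_j(0)+g_j=-\la a_{j+1},A_j\ra,\qquad f_j(1)+g_j=\la a_{j-1},A_j\ra .
$$
Substitute these values in \eqref{slack} and use the identity
$d\,\la x,A_j\ra=[x,d_j]$. The equations $\Phi_{j+1}(1)=0$ and $\Phi_j(0)=0$
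become the two equations in \eqref{ten}.
\end{proof}

\subsection*{Trajectories with three bounces}
The equations \eqref{ten} still admit solutions that do not come from
equivalences. We exclude them by means of normal triangles.

\begin{lemma}\label{three}
$[a_j-a'_j,d_j]=0$ for all $j$.
\end{lemma}

\begin{proof}
By Lemmas \ref{two} and \ref{pentagon}, the bodies $K_n$ and $L_n$ are within
$o(\ep)$ of the pentagons $\widetilde K_n$ and $\widetilde L_n$ with vertices
$x_j=A_j+\ep\xi_j$ and $y_j=A_j+\ep\xi'_j$. Denote their diagonals and sides by
$$
 p_j=x_{j+1}-x_{j-1},\quad q_j=y_{j+1}-y_{j-1},\qquad
 e_j=x_{j+3}-x_{j+2},\quad e'_j=y_{j+3}-y_{j+2}.
$$
By \eqref{ten}, both $[p_j,q_{j+1}]$ and $[q_j,p_{j+1}]$ equal $c_0+O(\ep^2)$.
Since $e_j=-p_{j-1}-p_{j+1}$ and $e'_j=-q_{j-1}-q_{j+1}$, it follows that
\begin{equation}\label{parallel}
 [p_j,e'_j]=O(\ep^2),\qquad [q_j,e_j]=O(\ep^2).
\end{equation}

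Fix $j$. By \eqref{parallel}, there is a positive multiple $z$ of $e'_j$ such
that $z=-p_j+O(\ep^2)$. Consider the $\widetilde L_n$-normal triangle
$t_-t_0t_+$ with
$$
 t_0-t_-=\lambda_-(y_j-y_{j-1}),\qquad
 t_+-t_0=\lambda_+(y_{j+1}-y_j),\qquad t_--t_+=z .
$$
Here $\lambda_\pm\to1$. To find its $\widetilde L_n$-length, translate
$\widetilde L_n$ so that $y_j$ is the origin. Then the first two edges have
length zero, and the third has length
$$
 [y_{j+2}-y_j,z]=[p_j,q_{j+1}]+O(\ep^2)=c_0+O(\ep^2).
$$
Thus the $L_n$-length of the triangle is $c_0+o(\ep)$. By Proposition \ref{fit},
it fits in $K_n$ after scaling by $1+o(\ep)$. So we may place the triangle in
an $o(\ep)$-neighborhood of $\widetilde K_n$.

The vectors $d_j$ and $-d_j$ are interior to the normal cones of $P$ at
$A_{j+1}$ and $A_{j-1}$. Hence the function $\la\cdot,d_j\ra$ on
$\widetilde K_n$ attains its maximum at $x_{j+1}$ and its minimum at $x_{j-1}$,
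and it departs from these values at least linearly, uniformly in $n$.
Since $t_+-t_-=x_{j+1}-x_{j-1}+o(\ep)$, we conclude that
$t_\pm=x_{j\pm1}+o(\ep)$.

Up to $o(\ep)$, the point $t_0$ lies to the left of both sides of
$\widetilde K_n$ that meet at $x_j$. Therefore
$$
 [x_j-x_{j-1},\,t_0-t_-]\ge o(\ep),\qquad [x_{j+1}-x_j,\,t_0-t_+]\ge o(\ep),
$$
that is,
$$
 [x_j-x_{j-1},\,y_j-y_{j-1}]\ge o(\ep),\qquad
 [x_{j+1}-x_j,\,y_{j+1}-y_j]\le o(\ep).
$$
These inequalities hold for every $j$, so $[e_j,e'_j]=o(\ep)$ for every $j$.
Together with \eqref{parallel}, this shows that $p_j$, $e'_j$, $e_j$ and $q_j$
are parallel up to angles $o(\ep)$. Thus $[p_j,q_j]=o(\ep)$.
Since $[p_j,q_j]=\ep\,[a_j-a'_j,d_j]+O(\ep^2)$, the lemma follows.
\end{proof}

\subsection*{End of the proof}
By Lemma \ref{three}, $a_j-a'_j=2\lambda_jd_j$ for some $\lambda_j\in\R$.
The difference of the two equations \eqref{ten} gives
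$\lambda_j=\lambda_{j+1}$. Denote the common value by $\lambda$.
The sum of the two equations shows that the vectors $b_j=(a_j+a'_j)/2$ satisfy
\begin{equation}\label{five}
 [b_j,d_{j+1}]+[d_j,b_{j+1}]=0 .
\end{equation}
In addition, $\sum b_j=0$.

Let $B$ be the linear map with $Bd_0=b_0$ and $Bd_1=b_1$.
By \eqref{five} for $j=0$, its trace is zero. Hence the vectors
$u_j=b_j-Bd_j$ also satisfy \eqref{five} and have zero sum, and $u_0=u_1=0$.
The equations for $j=1$ and $j=4$ give $u_2=\mu d_1$ and $u_4=\nu d_0$ for some
$\mu,\nu\in\R$. Then $u_3=-\mu d_1-\nu d_0$. Put $c_1=[d_j,d_{j+2}]>0$.
The equations for $j=2$ and $j=3$ take the form
$$
 (c_0+c_1)\mu+c_1\nu=0,\qquad c_1\mu+(c_0+c_1)\nu=0 ,
$$
whence $\mu=\nu=0$.

Thus $a_j=(B+\lambda)d_j$ and $a'_j=(B-\lambda)d_j$ for all $j$.
Since the diagonals connect all five vertices, there are $x,y\in\R^2$ such that
$$
 \xi_j=(B+\lambda)A_j+x,\qquad \xi'_j=(B-\lambda)A_j+y .
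$$
By Lemma \ref{pentagon}, the bodies
$$
 (1-\ep\lambda)(\mathrm{Id}-\ep B)K_n-\ep x
 \qquad\text{and}\qquad
 (1+\ep\lambda)(\mathrm{Id}-\ep B)L_n-\ep y
$$
are within $o(\ep)$ of $P$. They form a pair equivalent to $(K_n,L_n)$.
Hence $\delta_n=o(\ep_n)$, which contradicts $\ep_n=C\delta_n$.
Theorem \ref{local} is proved.

\end{document}
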